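# Noetherian rings with prescribed localizing subcategories and atom spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every locally noetherian Grothendieck category over a field is equivalent to a localizing subcategory of the module category of a simple, left and right noetherian domain, with all extension groups preserved. We also determine which abelian categories are categories of finitely generated torsion modules over semiprime right noetherian algebras. As an application, a partially ordered set is the atom spectrum of a prime right noetherian ring if and only if it has a least element and satisfies the ascending chain condition.

**Contents.** 1. Introduction. 2. Extension groups and filtered objects. 3. Modules over free algebras. 4. Actions of free algebras. 5. Construction of right noetherian domains. 6. Enlargements of noetherian categories. 7. Embedding theorem. 8. Atom spectra of noetherian rings.

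## 1. Introduction

This paper shows that, over a field, every locally noetherian Grothendieck category can be found inside the module category of a noetherian ring.

The atom spectrum $\operatorname{ASpec}\mathcal A$ of a Grothendieck category generalizes the prime spectrum of a commutative ring. When $\mathcal A$ is locally noetherian, its points are the indecomposable injective objects and its open subsets classify the localizing subcategories [Kan12]. In analogy with Hochster's theorem [Hoc], Kanda proved the following.

**Theorem 1.1** (Kanda [Kan15, Theorems 7.23 and 7.27]). *Every partially ordered set is the atom spectrum of a Grothendieck category. The category can be taken locally noetherian if the ascending chain condition holds and each element has only countably many elements above it.*

Kanda's categories are not given as module categories. They can be related to rings by the theorems of Gabriel–Popescu [PG] and Freyd–Mitchell [Mit], but neither theorem preserves noetherianness. One therefore wants to know which phenomena in locally noetherian categories occur for noetherian rings. A noetherian Gabriel–Popescu theorem is impossible, because a quotient category of $\operatorname{Mod}R$ has a noetherian generator when $R$ is right noetherian. Our main result says that for subcategories there is no restriction.

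**Theorem 1.2** (Theorem 7.1). *Let $k$ be a field and $\mathcal A$ a $k$-linear locally noetherian Grothendieck category. There is a simple $k$-algebra $R$, which is a left and right noetherian domain, such that $\mathcal A$ is equivalent to a localizing subcategory of $\operatorname{Mod}R$. The embedding induces isomorphisms on all extension groups.*

In particular, every essentially small noetherian abelian category over $k$ is a Serre subcategory of $\operatorname{mod}R$. This is a noetherian form of the Freyd–Mitchell theorem. The rings come from the following characterization.

**Theorem 1.3** (Corollary 5.2). *For an essentially small $k$-linear noetherian abelian category $\mathcal T$, the following are equivalent.*

1. *$\mathcal T$ is equivalent to the category of finitely generated torsion modules over a semiprime right noetherian $k$-algebra.*
2. *The same holds with an algebra that is a simple right noetherian domain.*
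3. *Every object of $\mathcal T$ is a quotient of an object $X$ with $\operatorname{Ext}^2_{\mathcal T}(X,-)=0$.*

Kaplansky asked which partially ordered sets are spectra of commutative noetherian rings. We answer the corresponding question for atom spectra of prime right noetherian rings.

**Theorem 1.4** (Theorem 8.3). *A partially ordered set is the atom spectrum of a prime right noetherian ring if and only if it has a least element and satisfies the ascending chain condition. The ring can be chosen to be a simple principal right ideal domain over any given field.*

The construction also gives a negative answer to a question of Gulliver [Gul, Question 2]: the injective spectrum of a right noetherian ring need not be a spectral space (Example 8.4). We do not determine the atom spectra of nonprime rings, and we do not treat categories without a base field. A base field is necessary for an embedding over a simple ring.

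The closest earlier results known to us concern particular categories. Cozzens [Coz] constructed simple principal ideal domains whose torsion modules are semisimple, and Resco [Res] obtained related examples from existentially closed division rings. Klingler and Levy [KL] showed that the finite length modules over the Weyl algebra form a wild category. Jategaonkar [Jat] constructed one-sided principal ideal domains with arbitrarily long chains of prime ideals.

Sections 2 and 3 collect tools, the main one being Cohn's theory of free algebras [Coh]. In section 4, we make a free algebra act densely on an ind-object of $\mathcal T^{\mathrm{op}}$, so that every full matrix is an epimorphism with finitely presented kernel. In section 5, the ring of Theorem 1.3 is obtained as a ring of noncommutative rational functions acting on this object. In section 6, we enlarge a noetherian category twice. The first enlargement produces condition (3) of Theorem 1.3, and the second forces the resulting ring to be left noetherian. Theorems 1.2 and 1.4 are proved in sections 7 and 8.

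**Notations 1.5.** We fix a field $k$. Algebras, categories, functors and unadorned tensor products are over $k$. We write $\operatorname{Mod}R$ and $\operatorname{mod}R$ for the categories of all and of finitely generated right modules. If $R$ is semiprime right noetherian, $\operatorname{tors}R\subset\operatorname{mod}R$ consists of the torsion modules.

A *noetherian category* is an essentially small abelian category whose objects are noetherian. The locally noetherian Grothendieck categories are the ind-completions $\operatorname{Ind}\mathcal T$ of noetherian categories [Gab]. Extension groups are those of Yoneda, and $\operatorname{pd}X\le1$ means $\operatorname{Ext}^2(X,-)=0$. Equivalently, $\operatorname{Ext}^1(X,-)$ preserves epimorphisms. An exact functor is *homological* if it is bijective on $\operatorname{Ext}^n$ for all $n\ge0$.

## 2. Extension groups and filtered objects

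In this section, we recall some standard homological facts.

An adjunction between exact functors extends to all extension groups. The inclusion of a full exact abelian subcategory $\mathcal X\subset\mathcal G$ is homological under the following effaceability condition.

**(E)** For $X,Y\in\mathcal X$ and $n\ge1$, each class in $\operatorname{Ext}^n_{\mathcal G}(X,Y)$ is killed by an epimorphism $X'\to X$ in $\mathcal X$.

Condition (E) holds if, for every epimorphism $A\to X$ with $X\in\mathcal X$, some composite $X'\to A\to X$ with $X'\in\mathcal X$ is an epimorphism.

Let $\mathcal C$ be an essentially small abelian category and $\mathcal G=\operatorname{Ind}\mathcal C$; see [KS, Chapters 8 and 15]. Then $\mathcal G$ is a Grothendieck category whose finitely presented objects form $\mathcal C$. The subcategory $\mathcal C$ is closed under kernels, cokernels, extensions and finitely generated subobjects. For $U\in\mathcal C$, we have
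$$\operatorname{Ext}^n_{\mathcal G}(U,X)=\varinjlim H^n\operatorname{Hom}(U_\bullet,X),$$
where $U_\bullet$ runs over the left resolutions of $U$ in $\mathcal C$. Hence $\mathcal C\subset\mathcal G$ is homological, and $\operatorname{Ext}^n(U,-)$ commutes with direct limits. If $E$ is *fp-injective*, meaning $\operatorname{Ext}^1(\mathcal C,E)=0$, then $\operatorname{Ext}^n(\mathcal C,E)=0$ for all $n\ge1$.

Let $\mathcal S\subset\mathcal C$. An object is *$\mathcal S$-filtered* if it is the union of a continuous well-ordered chain, starting at $0$, with factors in $\mathcal S$. We use two facts from [ET]; see [SS] for the categorical versions.

* **Eklof's lemma.** If $n\ge1$ and $\operatorname{Ext}^n(\mathcal S,X)=0$, then $\operatorname{Ext}^n(W,X)=0$ for every $\mathcal S$-filtered $W$.
* Every $X$ embeds in an object $X'$ such that $\operatorname{Ext}^1(\mathcal S,X')=0$ and $X'/X$ is $\mathcal S$-filtered.

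We abbreviate "$\mathcal C$-filtered" to *filtered*. Direct sums and transfinite extensions of filtered objects are filtered.

**Lemma 2.1.** *If $U$ is a finitely generated subobject of a filtered object $W$, then $U\in\mathcal C$ and $W/U$ is filtered.*

*Proof.* Let $(W_\alpha)$ be a filtration. We use induction on the least $\beta$ with $U\subset W_\beta$. If $U\ne0$, then $\beta=\alpha+1$. The image of $U$ in $W_{\alpha+1}/W_\alpha$ lies in $\mathcal C$. So $U\cap W_\alpha$ is finitely generated, and it lies in $\mathcal C$ by induction. Thus $U\in\mathcal C$.

Applying this to the image of $U$ in $W/W_\alpha$ shows that $U\cap W_\alpha\in\mathcal C$ for every $\alpha$. Hence the chain $(W_\alpha+U)/U$ has factors $W_{\alpha+1}/(W_\alpha+(U\cap W_{\alpha+1}))\in\mathcal C$. ∎

## 3. Modules over free algebras

In this section, $S=k\langle Z\rangle$ is a free algebra on any set of variables, and modules are left modules. An $n\times n$ matrix is *full* if it is not the product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix. For an $m\times n$ matrix $a$, put $N_a=S^{1\times n}/S^{1\times m}a$. We call the modules $N_a$ with $a$ full *regular*. Cohn calls them torsion modules.

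**Theorem 3.1** (Cohn [Coh, Sections 2.5, 3.2, 7.1 and 7.5]).

1. *Submodules of free $S$-modules are free.*
2. *$S$ embeds in a division ring $Q$ over which exactly the full matrices become invertible. Every element of $Q$ has the form $ba^{-1}c$, with $a$ full, $b$ a row and $c$ a column over $S$.*
3. *The regular modules are closed under kernels, cokernels and extensions. In the resulting abelian category, every object has finite length.*

The simple objects of this category are called *quasi-simple*.

A finitely presented module $N$ is $N_a$ for some $m\times n$ matrix $a$ with independent rows. The number
$$\chi(N)=n-m=\dim_Q(Q\otimes_SN)-\dim_Q\operatorname{Tor}_1^S(Q,N)$$
is additive on exact sequences, and $N$ is regular exactly when both dimensions vanish. The functor $\operatorname{Tor}_1^S(Q,-)$ is left exact. So if $\operatorname{Tor}_1^S(Q,N)=0$, then each finitely generated submodule of $N$ has $\chi\ge0$, with equality exactly when it is regular.

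A finitely presented module $N$ is *bound* if $\operatorname{Hom}_S(N,S)=0$. Regular modules are bound. By Theorem 3.1(1) and induction on $\dim_Q(Q\otimes_SN)$, every finitely presented module is the direct sum of a bound module and a free module.

Let $\mathcal G$ be a Grothendieck category. For an algebra $D$, a *$D$-object* is an object $F$ with a homomorphism $D\to\operatorname{End}F$. The $D$-objects form a Grothendieck category $\mathcal G_D$. For an $S$-object $F$ and $N=N_a$ as above, put
$$H^0(N,F)=\operatorname{Ker}(a\colon F^n\to F^m),\qquad H^1(N,F)=\operatorname{Cok}(a\colon F^n\to F^m).$$
These are the $\mathcal G$-valued versions of $\operatorname{Hom}_S$ and $\operatorname{Ext}^1_S$. They are functorial, give six-term exact sequences in both variables, and commute with direct limits in $F$. We use elements as shorthand when describing morphisms.

**Definition 3.2.** A *partial action* on $F\in\mathcal G$ consists of subobjects $F_z\subset F$ and morphisms $\varphi_z\colon F_z\to F$ for $z\in Z$. Its *free extension* is the $S$-object
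$$\widetilde F=\operatorname{Cok}\Big(\bigoplus_zS\otimes F_z\to S\otimes F\Big),\qquad s\otimes u\mapsto sz\otimes u-s\otimes\varphi_z(u).$$

Filter $S$ by word length. The leading part $s\otimes u\mapsto sz\otimes u$ is a monomorphism, so the displayed map is one too. We obtain a filtration by *degree*, $F=\widetilde F_0\subset\widetilde F_1\subset\cdots$. Multiplication by the variables gives isomorphisms
$$\bigoplus_zF/F_z\cong\operatorname{gr}_1\widetilde F,\qquad\bigoplus_z\operatorname{gr}_d\widetilde F\cong\operatorname{gr}_{d+1}\widetilde F\quad(d\ge1).\tag{3.1}$$

The first two parts of the next lemma are forms of the linearization techniques of Lewin [Lew] and Cohn [Coh, Section 5.8].

**Lemma 3.3.**

1. *Every finitely presented module is the free extension of a partial action on a finite-dimensional space, with almost all $F_z$ zero.*
2. *Let $N$ be bound. There are a finite-dimensional space $V$, subspaces $V_z$ that are almost all zero, and linear maps $\lambda_z\colon V_z\to V$ with the following property. We have $N\cong N_a$ for a matrix $a$ with independent rows which acts on any $S$-object $X$ as*
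$$\partial\colon\bigoplus_zV_z\otimes X\to V\otimes X,\qquad v\otimes u\mapsto v\otimes zu-\lambda_z(v)\otimes u.$$
3. *For $X=\widetilde F$, let $\partial_0\colon\bigoplus_zV_z\otimes F_z\to V\otimes F$ be the restriction of $\partial$. Then $H^0(N,\widetilde F)=\operatorname{Ker}\partial_0$. The object $H^1(N,\widetilde F)$ is the union of a chain that starts with $\operatorname{Cok}\partial_0$ and whose factors are direct sums of objects $F/F_z$.*

*Proof.* (1) Take generators $e_i$ and relations of degree at most $d$ in a finite set $Z_0$ of variables. Let $F$ be spanned by the elements $we_i$, where $w$ is a word in $Z_0$ of length at most $d$. For $z\in Z_0$, let $F_z$ be spanned by those with $w$ of length less than $d$, and let $\varphi_z$ be multiplication by $z$. Put $F_z=0$ otherwise. The $e_i$ generate $\widetilde F$ and satisfy the given relations there. So the natural map from $\widetilde F$ to the module is an isomorphism.

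(2) Write $N=N_b$, where $b$ has independent rows. Since $N$ is bound, the columns are independent too, so $b$ is a free resolution of a right module. By the right-hand version of (1), this module also has a resolution $\bigoplus_zV_z\otimes S\to V\otimes S$. The two resolutions are homotopy equivalent, and hence so are their $S$-duals.

(3) Filter the complex $\partial$ by $\partial_0$ and the subcomplexes $\bigoplus_zV_z\otimes\widetilde F_{d-1}\to V\otimes\widetilde F_d$ for $d\ge1$. By (3.1), each successive quotient is a direct sum of inclusions $V_z\otimes A\to V\otimes A$, where $A$ is $F/F_z$ or $\operatorname{gr}_d\widetilde F$ with $d\ge1$. Both assertions follow. ∎

**Corollary 3.4.** *Let $S=k\langle X\rangle\subset S'=k\langle X\amalg Y\rangle$.*

1. *For an $S$-module $L$, each bound submodule of $S'\otimes_SL$ equals $S'\otimes_SL_0$ for a finitely generated $L_0\subset L$.*
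2. *If $N$ is quasi-simple over $S$, then $\operatorname{End}_SN$ is a finite-dimensional division algebra. The module $S'\otimes_SN$ is quasi-simple and has the same endomorphism ring.*

*Proof.* (1) The module $S'\otimes_SL$ is the free extension of $L$ with $L_x=L$ for $x\in X$ and $L_y=0$ for $y\in Y$. By Lemma 3.3(3), a homomorphism into it from a bound module sends the generators given by Lemma 3.3(2) into $L$. Since $S'$ is free over $S$, the claim follows.

(2) Finite dimensionality follows from Lemma 3.3(1) and (3). Equality of the endomorphism rings follows from Lemma 3.3(3), with $V_y=0$ for $y\in Y$. A regular submodule of $S'\otimes_SN$ has the form $S'\otimes_SN_0$ with $\chi(N_0)=0$. Thus $N_0$ is regular, and it is $0$ or $N$. ∎

## 4. Actions of free algebras

In this section, $\mathcal C$ is an essentially small abelian category and $\mathcal G=\operatorname{Ind}\mathcal C$. We fix a class $\mathcal I\subset\mathcal C$, closed under isomorphisms and finite direct sums, such that $\operatorname{Ext}^2_{\mathcal C}(-,\mathcal I)=0$ and every object of $\mathcal C$ embeds in an object of $\mathcal I$.

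Let $N$ be quasi-simple and $D=(\operatorname{End}_SN)^{\mathrm{op}}$. The functors $H^i(N,-)$ take values in $\mathcal G_D$, and $H^0(N,-)$ has the exact left adjoint $N\otimes_D-$. Call a $D$-object *admissible* if it is isomorphic to $\operatorname{Hom}_k(D,I)$ with $I\in\mathcal I$. Its underlying object then lies in $\mathcal I$. Every $D$-object with underlying object in $\mathcal C$ embeds in an admissible one. If the underlying object of $W$ is filtered, then adjunction and Eklof's lemma give
$$\operatorname{Ext}^2_{\mathcal G_D}(W,\operatorname{Hom}_k(D,I))=\operatorname{Ext}^2_{\mathcal G}(W,I)=0.\tag{4.1}$$

**Definition 4.1.** A filtered $S$-object $F$ is *controlled* if $H^0(N,F)\in\mathcal C$ and $H^1(N,F)$ is filtered for every quasi-simple $N$. It is *divisible* if, moreover, every $H^0(N,F)$ is admissible and every $H^1(N,F)$ is zero.

By induction on the length of $N_a$, a full matrix $a$ acts on a divisible object as an epimorphism whose kernel is an iterated extension of objects of $\mathcal I$. The next lemma adapts the construction of divisible modules by universal extensions, as in [Rin].

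**Lemma 4.2.** *Every controlled $S$-object $F$ embeds in a divisible $S$-object $F'$ such that $H^0(N,F')=H^0(N,F)$ whenever the latter is admissible.*

*Proof.* Let $N$ run over representatives of the quasi-simple modules. Choose admissible objects $K_N\supset H^0(N,F)$, with equality whenever possible. Take injective $S$-objects
$$J_1\supset F,\qquad J_2\supset\bigoplus_NN\otimes_D(K_N/H^0(N,F)),$$
and put $J=J_1\oplus J_2$. Then $H^1(N,J)=0$, and the $H^0(N,J_i)$ are injective in $\mathcal G_D$. Extend the inclusion of $H^0(N,F)$ to a map $K_N\to H^0(N,J_1)$, and combine it with the natural map $K_N\to H^0(N,J_2)$. This embeds $K_N$ in $H^0(N,J)$.

Let $\overline K_N$ be the image of $K_N$ in $H^0(N,J/F)$. The exact sequence
$$0\to H^0(N,J)/K_N\to H^0(N,J/F)/\overline K_N\to H^1(N,F)\to0$$
splits in $\mathcal G_D$. Indeed, its class lies in a group isomorphic to $\operatorname{Ext}^2_{\mathcal G_D}(H^1(N,F),K_N)$, which vanishes by (4.1). Let $W_N\subset H^0(N,J/F)$ be the inverse image of a complement. It is an extension of $H^1(N,F)$ by $\overline K_N\in\mathcal C$, so it is filtered.

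Pull back $J\to J/F$ along the adjoint map $T:=\bigoplus_NN\otimes_DW_N\to J/F$. This gives an exact sequence $0\to F\to F^+\to T\to0$. We have
$$H^i(N,T)=\bigoplus_{N'}\operatorname{Ext}^i_S(N,N')\otimes_{D'}W_{N'},$$
where $D'$ is the division algebra of $N'$. Thus $H^0(N,T)=W_N$. As objects of $\mathcal G$, both $T$ and $H^1(N,T)$ are direct sums of copies of the $W_{N'}$, so they are filtered.

By left exactness, $H^0(N,F^+)$ is the inverse image of $W_N$ in $H^0(N,J)$, which is $K_N$. The connecting map $W_N\to H^1(N,F)$ is an epimorphism. Hence $H^1(N,F)\to H^1(N,F^+)$ is zero, and $H^1(N,F^+)\cong H^1(N,T)$. So $F^+$ is controlled. Let $F'$ be the union of $F\subset F^+\subset F^{++}\subset\cdots$. ∎

**Lemma 4.3.** *Let $F$ be divisible over $S=k\langle X\rangle$. For each $y$ in a set $Y$, let $F_y\subset F$ be a subobject in $\mathcal C$ and $\varphi_y\colon F_y\to F$ a morphism. Together with the action of $X$, these define a partial action of $X\amalg Y$. Its free extension $\widetilde F$ is controlled over $S'=k\langle X\amalg Y\rangle$, and $H^0(S'\otimes_SN,\widetilde F)=H^0(N,F)$ for every regular $S$-module $N$.*

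*Proof.* The last assertion follows from Lemma 3.3(3). The objects $F/F_z$ are filtered by Lemma 2.1, so $\widetilde F$ is filtered.

Present a quasi-simple $S'$-module by a matrix $a$ as in Lemma 3.3(2). This matrix is full, say of size $m$. The columns belonging to variables in $X$, say $n$ in number, have entries in $S$. They are independent over the division ring of $S'$, so they contain an $n\times n$ submatrix $a_0$ that is full over $S'$, hence over $S$. After reordering, $\partial_0$ has the form
$$F^n\oplus U\to F^n\oplus F^{m-n},\qquad U=\bigoplus_{y\in Y}V_y\otimes F_y\in\mathcal C,$$
with $a_0$ in the upper left corner.

The component $F^n\oplus U\to F^n$ is an epimorphism. Its kernel $K$ is an extension of $U$ by $\operatorname{Ker}a_0$, so $K\in\mathcal C$. The map $\partial_0$ has the same kernel and cokernel as the induced map $K\to F^{m-n}$. By Lemma 2.1, the kernel is in $\mathcal C$ and the cokernel is filtered. Now apply Lemma 3.3(3). ∎

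**Proposition 4.4.** *There are a free algebra $S$ and an $S$-object $F$ with the following properties.*

1. *Finitely generated subobjects of $F$ lie in $\mathcal C$, and every object of $\mathcal C$ embeds in $F$.*
2. *Every full matrix acts as an epimorphism whose kernel is an iterated extension of objects of $\mathcal I$.*
3. *If $U\subset F$ lies in $\mathcal C$, every morphism $U\to F$ is the restriction of a variable. If $U\in\mathcal I$, then $U$ is the kernel of a variable.*
4. *Let $a$ be a full $n\times n$ matrix and $c$ a column. There is a full matrix $m$ of size $n+1$, acting invertibly on $F^{n+1}$, such that the rows of $(a,\,-c)$ are left $S$-combinations of the first $n$ rows of $m$.*

*Proof.* Let $S_0=k$, and let $F_0$ be the direct sum of representatives of all objects of $\mathcal C$. It is divisible, as $k$ has no quasi-simple modules. Given a divisible $S_j$-object $F_j$, adjoin infinitely many variables for each pair consisting of a subobject $U\subset F_j$ in $\mathcal C$ and a morphism $U\to F_j$. This defines $S_{j+1}$. Lemmas 4.3 and 4.2 give $F_j\subset\widetilde{F_j}\subset F_{j+1}$ with $F_{j+1}$ divisible over $S_{j+1}$. Put $S=\bigcup S_j$ and $F=\bigcup F_j$.

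Property (1) and the first part of (3) are immediate. A matrix over $S_j$ is full over $S_j$ if and only if it is full over $S$, since $S_j$ is a retract of $S$. By Corollary 3.4(2) and the two lemmas, a quasi-simple $S_j$-module stays quasi-simple at later stages, with the same $H^0$ and with $H^1=0$. Thus the kernel of a full matrix over $S_j$ does not change after stage $j$. This proves (2).

Let $U\subset F_j$ lie in $\mathcal I$, and let $y$ be a variable attached to $(U,0)$. Its kernel on $\widetilde{F_j}$ is $U$, by (3.1). The module $S_{j+1}/S_{j+1}y$ is induced from $k[y]/(y)$, so it is quasi-simple with endomorphism ring $k$. Hence this kernel is admissible and never changes. This proves (3).

For (4), take $j$ such that $a$ and $c$ have entries in $S_j$. Over $S_j$, the module $N_{(a,-c)}$ has $\chi=1$, and $\operatorname{Tor}_1(Q,-)$ vanishes on it. Let $e$ be its last generator. The homomorphism to $Q$ given by the column $\binom{a^{-1}c}{1}$ kills every regular submodule and is injective on $S_je$. Hence every regular submodule embeds in $N_{(a,-c)}/S_je=N_a$. Choose one of maximal length, and let $L$ be the quotient by it.

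Then $\chi(L)=1$, $\operatorname{Tor}_1(Q,L)=0$, and $L$ has no nonzero regular submodule. So all its nonzero finitely generated submodules have $\chi\ge1$. Let $\ell_0,\dots,\ell_n$ be the given generators of $L$. Their relations form a free module of rank $n$, and we take a basis as the first $n$ rows of $m$. For the last row, take distinct variables $y_0,\dots,y_n$ of $S'=S_{j+1}$ attached to the zero subobject of $F_j$. Then
$$N_m=L'/S'\ell,\qquad L'=S'\otimes_{S_j}L,\qquad\ell=\sum_iy_i\otimes\ell_i.$$

We claim that $N_m$ is quasi-simple. By (3.1), we have $\deg(s\ell')=\deg s+\deg\ell'$ for $0\ne s\in S'$ and $\ell'\in L'$ of positive degree. In particular, $S'\ell$ is free and $\chi(N_m)=0$. Let $K\subset L'$ be a finitely generated submodule containing $\ell$. Decomposing $K$ into a free part and a bound part, we get $\chi(K)\ge1$ from Corollary 3.4(1). If $\chi(K)=1$, there are two cases.

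* $K$ is free on an element of positive degree. Then $K=S'\ell$, since $\deg\ell=1$.
* $K=S'\otimes_{S_j}L_0$ for some $L_0\subset L$. Then $\ell\in K$ forces all $\ell_i\in L_0$, so $K=L'$.

If $m$ were not full, $N_m$ would have a finitely presented quotient with $\chi\ge1$, hence a finitely generated submodule with $\chi<0$. This contradicts $\chi(K)\ge1$. So $m$ is full, and the two cases prove the claim.

By (3.1), the last row of $m$ is a monomorphism on $\widetilde{F_j}^{\,n+1}$. Thus $H^0(N_m,\widetilde{F_j})=0$, which is admissible. The kernel of $m$ therefore remains zero, and (2) shows that $m$ acts invertibly. ∎

## 5. Construction of right noetherian domains

In this section, we turn the action of Proposition 4.4 into a ring.

**Theorem 5.1.** *Let $\mathcal T$ be a noetherian category. Let $\mathcal P$ be a class of objects with $\operatorname{pd}\le1$, closed under isomorphisms and finite direct sums, such that every object is a quotient of one in $\mathcal P$. There is an algebra $R$ which is a simple, right noetherian, left Ore domain, together with an equivalence $\mathcal T\simeq\operatorname{tors}R$, such that:*

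1. *every object of $\mathcal P$ is isomorphic to some $R/rR$ with $r\ne0$;*
2. *every $R/rR$ with $r\ne0$ is the kernel of an epimorphism between iterated extensions of objects of $\mathcal P$;*
3. *if $\mathcal P=\mathcal T$, every right ideal of $R$ is principal.*

*Proof.* We may assume $\mathcal T\ne0$. We prove the statement with left and right interchanged; the required ring is the opposite one. Apply Proposition 4.4 to $\mathcal C=\mathcal T^{\mathrm{op}}$ and $\mathcal I=\mathcal P$. The objects of $\mathcal C$ are artinian.

*Step 1: the ring.* Embed $S$ diagonally in $\Omega=\operatorname{End}(F)\times Q$. Full matrices over $S$ can be cancelled on the right over $\Omega$. Call a row $g$ over $\Omega$ *integral* if $ga$ has entries in $S$ for some full $a$. Put
$$R=\{gc\mid g\text{ is an integral row and }c\text{ is a column over }S\}.$$
Concatenations of integral rows are integral. So $R$ is a right $S$-module containing $S$, and every row over $R$ has the form $gc$ with $g$ integral and $c$ a matrix over $S$. We claim that, for a row $h$ over $\Omega$ and a full matrix $a'$,
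$$ha'\text{ has entries in }R\ \Longrightarrow\ h\text{ has entries in }R.\tag{5.1}$$
Indeed, write $ha'=gc$ with $ga$ over $S$. Then
$$(g,\ h)\begin{pmatrix}a&-c\\0&a'\end{pmatrix}=(ga,\ 0),$$
so $(g,h)$ is integral. If $r\in R$ and $g'$ is integral, then (5.1) shows that $rg'$ has entries in $R$. Thus $R$ is a subalgebra of $\Omega$.

*Step 2: its elements.* Let $r=gc=(f,q)\in R$, where $b=ga$ has entries in $S$ and $a$ is full of size $n$. Then $q=ba^{-1}c$. Consider
$$u=\begin{pmatrix}a&-c\\b&0\end{pmatrix}=\begin{pmatrix}1&0\\g&1\end{pmatrix}\begin{pmatrix}a&-c\\0&r\end{pmatrix}.$$

If $q=0$, then $u$ is not full. Factoring it over $S$ gives $a=pt$, $c=pt'$, $b=p't$ and $p't'=0$, with $p$ and $t$ square of size $n$. The matrix $t$ is full, so $gp=p'$. Hence $r=gpt'=0$. Thus $R$ embeds in $Q$ and is a domain.

If $q\ne0$, then $u$ is full. So $f$ is an epimorphism, and there is an exact sequence
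$$0\to\operatorname{Ker}a\to\operatorname{Ker}u\to\operatorname{Ker}r\to0,\tag{5.2}$$
where kernels refer to the action on $F$. In particular, $\operatorname{Ker}r\in\mathcal C$.

For $U\subset F$, write $\operatorname{Ann}U$ for its annihilator in $R$. Let $r\ne0$ and $s\in\operatorname{Ann}(\operatorname{Ker}r)$. Then $s=er$ for some $e\in\Omega$. Since $(-eg,\ e)u=(0,\ s)$, (5.1) gives $e\in R$. Therefore
$$\operatorname{Ann}(\operatorname{Ker}r)=Rr.\tag{5.3}$$

*Step 3: left ideals.* Put $\Phi=\operatorname{Hom}_{\mathcal G}(-,F)$. By Proposition 4.4(1) and (3), $\Phi$ is an exact functor from $\mathcal T$ to left $R$-modules. Moreover, $\Phi U=R/\operatorname{Ann}U$ for every $U\subset F$ in $\mathcal C$.

Let $I$ be a nonzero left ideal. Choose nonzero $r_1,\dots,r_n\in I$, with $n\ge1$, such that $U=\bigcap_i\operatorname{Ker}r_i\in\mathcal C$ is minimal. Then $I\subset\operatorname{Ann}U$. Conversely, let $s\in\operatorname{Ann}U$, and put $K=\operatorname{Ker}r_1$. The map $K/U\to F$ induced by $s$ extends along the monomorphism $K/U\to\bigoplus_ir_i(K)$. The components of the extension are restrictions of elements $s_i\in S$. So $s-\sum s_ir_i$ kills $K$, and it lies in $Rr_1$ by (5.3). Hence
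$$I=\operatorname{Ann}U=\sum_iRr_i,$$
and $R$ is left noetherian.

*Step 4: the equivalence.* Let $U\subsetneq U'$ be subobjects of $F$ in $\mathcal C$. An embedding $U'/U\to F$ yields an element of $\operatorname{Ann}U$ that does not kill $U'$. So a morphism $V\to F$ with $V\in\mathcal C$ is killed by $\operatorname{Ann}U$ exactly when it lands in $U$. This says that $\operatorname{Hom}_R(\Phi U,\Phi V)=\operatorname{Hom}_{\mathcal C}(V,U)$.

Every $\Phi V$ is cyclic, and it is torsion because each of its elements is killed by a variable. By Step 3, every cyclic torsion module has this form. Finite direct sums of such modules are therefore cyclic, and so are all finitely generated torsion modules. Thus $\Phi$ is the required equivalence. Assertions (1) and (3) follow from Proposition 4.4(3) and (5.3). Assertion (2) follows from (5.2).

Suppose that $I=\operatorname{Ann}U$ is a nonzero two-sided ideal. It kills $\Phi(U\oplus U)$, so an embedding $U\oplus U\to F$ lands in $U$. As $U$ is artinian, $U=0$. Hence $R$ is simple.

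*Step 5: the other Ore condition.* Let $r,s\in R$ be nonzero, and write $r^{-1}s=ba^{-1}c$ in $Q$. Take $m$ as in Proposition 4.4(4). It is invertible over $\Omega$, and its inverse has entries in $R$ by (5.1). The last column $\binom vt$ of $m^{-1}$ is nonzero and satisfies $av=ct$. Hence $t\ne0$ and $r^{-1}st=bv\in R$. Thus $0\ne st\in sR\cap rR$. ∎

**Corollary 5.2.** *The three conditions of Theorem 1.3 are equivalent.*

*Proof.* Theorem 5.1 gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial. Assume (1). Every object of $\operatorname{tors}R$ is a quotient of a finite direct sum of modules $R/rR$ with $r$ a non-zero-divisor. The subcategory $\operatorname{tors}R$ is closed under extensions, and $\operatorname{Ext}^1_R(R/rR,-)$ preserves epimorphisms. This gives (3). ∎

## 6. Enlargements of noetherian categories

In this section, we prepare an arbitrary noetherian category for Theorem 5.1. We start with an embedding over a ring that need not be noetherian.

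**Lemma 6.1.** *Every noetherian category $\mathcal T$ embeds homologically, as a Serre subcategory, in the category of left modules over some algebra $\Lambda$.*

*Proof.* Work in $\operatorname{Ind}\mathcal C$ with $\mathcal C=\mathcal T^{\mathrm{op}}$. For each $U$ in a skeleton of $\mathcal C$, choose a resolution $U\to E_U^\bullet$ by filtered fp-injective objects with filtered cosyzygies. Let $E$ be the direct sum of all the terms. It is filtered and fp-injective. Put $\Lambda=\operatorname{End}E$ and $\Phi=\operatorname{Hom}(-,E)$.

By Eklof's lemma, $\Phi$ preserves short exact sequences whose third term is filtered. So $\Phi E_U^\bullet$ is a projective resolution of $\Phi U$, and
$$\operatorname{Hom}_\Lambda(\Phi E_U^\bullet,\Phi V)=\operatorname{Hom}(V,E_U^\bullet)$$
naturally in $V\in\mathcal C$. Hence $\Phi$ is homological on $\mathcal T$, and its image is closed under extensions.

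Elements $f_1,\dots,f_n\in\Phi U$ define a map $U\to E^n$. By Lemma 2.1, its image $U'$ lies in $\mathcal C$ and its cokernel is filtered. So the $f_i$ generate the submodule $\Phi U'$. Since $\mathcal T$ is noetherian, $\Phi U$ is noetherian and all its submodules have this form. ∎

The next proof uses differential graded (dg) modules over a dg algebra whose underlying graded algebra is free. Such modules were studied by Positselski [Pos].

**Proposition 6.2.** *Every noetherian category $\mathcal T$ embeds homologically, as a Serre subcategory, in a noetherian category $\mathcal T_0$ in which every object is a quotient of one with $\operatorname{pd}\le1$.*

*Proof.* Take $\Lambda$ as in Lemma 6.1. By successively adjoining generators to kill cohomology, choose a surjective quasi-isomorphism $\Gamma\to\Lambda$, where the dg algebra $\Gamma$ is free as a graded algebra on generators of degrees $\le0$. Let $\mathcal D$ be the abelian category of left dg $\Gamma$-modules and chain maps. Its objects concentrated in degree $0$ are exactly the $\Lambda$-modules.

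Let $\mathcal T_0\subset\mathcal D$ consist of the dg modules whose underlying $\Gamma^0$-module has a finite filtration with factors in $\mathcal T$. It is a Serre subcategory and a noetherian category. Since $\mathcal T$ is closed under extensions of $\Lambda$-modules, it is the Serre subcategory of objects of $\mathcal T_0$ concentrated in degree $0$.

The forgetful functor from $\mathcal D$ to graded $\Gamma$-modules has an exact left adjoint $X\mapsto\widehat X=X\oplus dX$, which freely adjoins the differential. Graded $\Gamma$-modules form a hereditary category. Hence $\operatorname{Ext}^n_{\mathcal D}(\widehat X,-)=0$ for $n\ge2$. For $X\in\mathcal T_0$, we have $\widehat X\in\mathcal T_0$, and the counit $\widehat X\to X$ is an epimorphism. This verifies (E) for $n\ge2$, and closure under extensions verifies it for $n=1$. So $\mathcal T_0\subset\mathcal D$ is homological, and $\operatorname{pd}\widehat X\le1$ in $\mathcal T_0$.

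It remains to show that the $\Lambda$-modules embed homologically in $\mathcal D$. By (E), it suffices to prove $\operatorname{Ext}^n_{\mathcal D}(\Lambda,N)=0$ for $n\ge1$ and every $\Lambda$-module $N$. If a dg module $K$ is free as a graded module, then
$$\operatorname{Ext}^n_{\mathcal D}(K,-)=H^n\operatorname{Hom}_\Gamma^\bullet(K,-)\qquad(n\ge1).$$
Indeed, the right-hand sides extend $\operatorname{Hom}_{\mathcal D}(K,-)$ to a $\delta$-functor, and they are effaced by the embedding of a dg module in the cone of its identity. In particular, $\operatorname{Ext}^n_{\mathcal D}(\Gamma,N)=0$ for $n\ge1$.

Now let $K=\operatorname{Ker}(\Gamma\to\Lambda)$, which is acyclic. As a homogeneous left ideal of a free algebra, it has a homogeneous basis, by the usual leading-word argument. The differential of a basis element involves only basis elements of higher degree. A contraction of $K$ can therefore be constructed by descending induction on degree. So $\operatorname{Ext}^n_{\mathcal D}(K,N)=0$ for $n\ge1$. The same holds for $n=0$, because $K^0$ consists of boundaries. The sequence $0\to K\to\Gamma\to\Lambda\to0$ completes the proof. ∎

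The second enlargement adds only simple objects. It iterates a variant of the one-point coextension of an algebra. The functor $G$ in the proof is an unobstructed noncommutative deformation in the sense of Laudal [Lau].

**Proposition 6.3.** *Let $\mathcal T_0$ be a noetherian category in which every object is a quotient of one with $\operatorname{pd}\le1$. There is a chain of noetherian categories $\mathcal T_0\subset\mathcal T_1\subset\cdots$, each homologically embedded in the next as a Serre subcategory, with the following properties. Put $\mathcal T_\infty=\bigcup_n\mathcal T_n$ and*
$$\mathcal P=\{X\in\mathcal T_\infty\mid\operatorname{pd}X\le1\text{ and }\operatorname{Ext}^l(\mathcal T_0,X)=0\text{ for all }l\ge0\}.$$

1. *Every object of $\mathcal T_\infty$ is a quotient of one in $\mathcal P$.*
2. *Every object of $\mathcal T_{n+1}$ has a finite filtration in which each factor either lies in $\mathcal T_n$, or is simple and is the kernel of an epimorphism $X\to M$ with $X\in\mathcal P$ and $M\in\mathcal T_n$.*

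*Proof.* We construct $\mathcal T_n$ together with sets $\mathcal P_n\subset\mathcal T_n$, starting with $\mathcal P_0=\emptyset$. We maintain two conditions:

* every object of $\mathcal T_n$ is a quotient of one with $\operatorname{pd}\le1$ in $\mathcal T_n$;
* every $Y\in\mathcal P_n$ has $\operatorname{pd}Y\le1$ in $\mathcal T_n$ and satisfies $\operatorname{Ext}^*(\mathcal T_0,Y)=0$.

Let $(M_i)_{i\in I}$ represent the objects with $\operatorname{pd}\le1$ in $\mathcal T_n$. In $\mathcal B=\operatorname{Ind}\mathcal T_n$, choose $B_i\supset M_i$ such that $\operatorname{Ext}^1(\mathcal P_n,B_i)=0$ and $B_i/M_i$ is $\mathcal P_n$-filtered. By section 2, we have in $\mathcal B$
$$\operatorname{pd}B_i\le1,\qquad\operatorname{pd}(B_i/M_i)\le1,\qquad\operatorname{Ext}^*(\mathcal T_0,B_i/M_i)=0.\tag{6.1}$$

*Step 1: an exact functor.* Consider the quiver with vertex set $I$ and one arrow $\gamma\colon i\to j$ for each $\gamma\in\operatorname{Ext}^1(B_i,B_j)$. Let $\mathcal L$ be the category of its finite-dimensional nilpotent representations on which almost all arrows act as zero. Its simple objects are the vertex representations $\Sigma_i$. The group $\operatorname{Ext}^1_{\mathcal L}(V,V')$ is naturally a quotient of $\bigoplus_{\gamma\colon i\to j}\operatorname{Hom}_k(V_i,V'_j)$, so $\operatorname{Ext}^2_{\mathcal L}=0$.

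We construct objects $W_j\in\mathcal B$ and exact sequences
$$0\to B_j\to W_j\xrightarrow{(w_\gamma)}\bigoplus_{\gamma\colon i\to j}W_i\to0\tag{6.2}$$
whose pullback to $B_i$ in the summand $\gamma$ has class $\gamma$. Put $W_j^1=B_j$, and let $W_j^2$ be the tautological extension of $\bigoplus_\gamma B_i$ by $B_j$. Inductively, $W_i^m/W_i^{m-1}$ is a direct sum of objects $B_h$, so it has $\operatorname{pd}\le1$. Therefore the extension $W_j^m$ of $\bigoplus_\gamma W_i^{m-1}$ by $B_j$ is the pullback of an extension $W_j^{m+1}$ of $\bigoplus_\gamma W_i^m$ by $B_j$. Put $W_j=\bigcup_mW_j^m$.

For $V\in\mathcal L$, let $GV$ be the kernel of the map
$$\bigoplus_jV_j\otimes W_j\to\bigoplus_{\gamma\colon i\to j}V_j\otimes W_i$$
with components $1\otimes w_\gamma-V_\gamma\otimes1$. This map is an epimorphism for simple $V$ by (6.2), and hence for all $V$. Thus $G\colon\mathcal L\to\mathcal B$ is exact, and $G\Sigma_i=B_i$. It sends the extension of $\Sigma_i$ by $\Sigma_j$ given by the arrow $\gamma$ to the class $\gamma$. By (6.1), both maps in
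$$\operatorname{Ext}^1(\Sigma_i,\Sigma_j)\to\operatorname{Ext}^1(B_i,B_j)\to\operatorname{Ext}^1(M_i,B_j)\tag{6.3}$$
are therefore surjective.

*Step 2: the category.* Let $\mathcal B^+$ be the abelian category of triples $(C,V,f)$ with $C\in\mathcal B$, $V\in\mathcal L$ and $f\colon C\to GV$. Let $\mathcal T_{n+1}$ be the Serre subcategory defined by $C\in\mathcal T_n$. It is a noetherian category. Every object of $\mathcal B^+$ is a directed union of subobjects in $\mathcal T_{n+1}$, so this inclusion is homological by (E).

The exact functors $\iota C=(C,0,0)$ and $\rho V=(GV,V,\mathrm{id})$ are right adjoint to the two exact projections. Hence, for $X=(C,V,f)$,
$$\operatorname{Ext}^l(X,\iota C')=\operatorname{Ext}^l(C,C'),\qquad\operatorname{Ext}^l(X,\rho V')=\operatorname{Ext}^l(V,V').\tag{6.4}$$
In particular, $\iota$ embeds $\mathcal T_n$ homologically as a Serre subcategory. Identify $V$ with $(0,V,0)$. Then $X$ is an extension of $\iota C$ by $V$. The sequence $0\to\Sigma_j\to\rho\Sigma_j\to\iota B_j\to0$ gives
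$$\operatorname{Ext}^2(X,\Sigma_j)=\operatorname{Cok}\big(f^*G\colon\operatorname{Ext}^1(V,\Sigma_j)\to\operatorname{Ext}^1(C,B_j)\big).$$
So $\operatorname{pd}X\le1$ if $\operatorname{pd}C\le1$ and these cokernels vanish. This applies to the objects of $\mathcal L$, and to $\iota Y$ for $Y\in\mathcal P_n$ by the choice of $B_j$. By (6.3), it also applies to
$$X_i=(M_i,\ \Sigma_i,\ M_i\subset B_i).$$
The sequence $0\to X_i\to\rho\Sigma_i\to\iota(B_i/M_i)\to0$, together with (6.1) and (6.4), gives $\operatorname{Ext}^*(\mathcal T_0,X_i)=0$. Put $\mathcal P_{n+1}=\mathcal P_n\cup\{X_i\mid i\in I\}$.

Given $(C,V,f)\in\mathcal T_{n+1}$, choose an epimorphism $\pi\colon M_i\to C$. The object $(M_i,\ V\oplus\Sigma_i,\ (f\pi,\mathrm{incl}))$ maps onto $(C,V,f)$. It is an extension of $X_i$ by $V$, so it has $\operatorname{pd}\le1$. This completes the induction.

Each $\mathcal P_n$ is contained in $\mathcal P$. Both assertions now follow from the sequences $0\to\Sigma_i\to X_i\to\iota M_i\to0$. ∎

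## 7. Embedding theorem

We now combine sections 5 and 6.

**Theorem 7.1.** *Every $k$-linear locally noetherian Grothendieck category $\mathcal A$ embeds homologically, as a localizing subcategory, in $\operatorname{Mod}R$ for some simple $k$-algebra $R$ that is a left and right noetherian domain.*

*Proof.* Write $\mathcal A=\operatorname{Ind}\mathcal T$ with $\mathcal T$ noetherian. Propositions 6.2 and 6.3 give $\mathcal T\subset\mathcal T_0\subset\mathcal T_\infty$ and a class $\mathcal P$. Apply Theorem 5.1 to $\mathcal T_\infty$ and $\mathcal P$, and identify $\mathcal T_\infty$ with $\operatorname{tors}R$. Let $Q$ be the division ring of fractions of $R$.

*Step 1: the embedding.* Injective envelopes of torsion modules are torsion. Hence $\operatorname{tors}R\subset\operatorname{Mod}R$ is homological, and so is $\mathcal T\subset\operatorname{Mod}R$. The category $\mathcal A$ is equivalent to the localizing subcategory of modules whose finitely generated submodules lie in $\mathcal T$.

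Let $E$ be injective in $\mathcal A$. Taking direct limits gives $\operatorname{Ext}^l_R(\mathcal T,E)=0$ for $l\ge1$. Every object of $\mathcal A$ is $\mathcal T$-filtered, so $\operatorname{Ext}^l_R(\mathcal A,E)=0$ by Eklof's lemma. Thus $\mathcal A\subset\operatorname{Mod}R$ is homological. It remains to prove that $R$ is left noetherian.

*Step 2: $R_R$ has injective dimension at most one.* Since $R$ is left Ore, $Q/R$ is the directed union of the modules $r^{-1}R/R\cong R/rR$. By Theorem 5.1(2), we have $\operatorname{Ext}^*_R(\mathcal T_0,R/rR)=0$. Since $Q$ is injective and torsionfree, it follows that
$$\operatorname{Ext}_R^*(\mathcal T_0,Q/R)=0,\qquad\operatorname{Ext}_R^*(\mathcal T_0,R)=0.\tag{7.1}$$

We show by induction that $\operatorname{Ext}_R^l(\mathcal T_n,R)=0$ for all $l\ge2$. Consider a sequence $0\to\Sigma\to X\to M\to0$ as in Proposition 6.3(2). By Theorem 5.1(1), $X$ has projective dimension at most one over $R$. So $\operatorname{Ext}^l_R(\Sigma,R)\cong\operatorname{Ext}^{l+1}_R(M,R)=0$ for $l\ge2$, which is the induction step. Thus $\operatorname{Ext}^2_R(R/I,R)=0$ for every right ideal $I$, as required.

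*Step 3: left ideals.* For a nonzero left ideal $J=\sum_{i=1}^nRa_i$, put $J^*=\{q\in Q\mid Jq\subset R\}$. The map $q\mapsto(a_iq)_i$ embeds $J^*$ in $R^n$ with torsionfree cokernel $C$. Since $R$ is Ore on both sides, $C$ embeds in a free module. Hence $\operatorname{Ext}^1_R(C,R)=0$ by Step 2.

If $b\in R$ satisfies $bJ^*\subset R$, left multiplication by $b$ therefore extends from $J^*$ to a map $R^n\to R$. Evaluating at $1\in J^*$ gives $b\in J$. So $J$ is determined by $J^*$.

Suppose that $J_1\subsetneq J_2\subsetneq\cdots$ are nonzero finitely generated left ideals, and take $0\ne r\in J_1$. Then
$$r^{-1}R\supset J_1^*\supsetneq J_2^*\supsetneq\cdots\supset R.$$
Each factor $J_i^*/J_{i+1}^*$ embeds in a power of $Q/R$. By (7.1), none of them lies in $\mathcal T_0$. However, $r^{-1}R/R$ has finite length in $\mathcal T_\infty/\mathcal T_0$, by Proposition 6.3(2). This contradiction shows that $R$ is left noetherian. ∎

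**Example 7.2.**

1. Let $X$ be a noetherian scheme over $k$. Then $\operatorname{coh}X$ is a Serre subcategory of $\operatorname{mod}R$ for a simple noetherian domain $R$, and $D^b(\operatorname{coh}X)\to D^b(\operatorname{mod}R)$ is fully faithful.
2. The noetherian modules over any algebra form a noetherian category. So each of them has the same submodule lattice and endomorphism ring as some cyclic module over a simple noetherian domain.

## 8. Atom spectra of noetherian rings

In this section, we apply the preceding results to atom spectra. A nonzero object $H$ is *monoform* if, for each nonzero $L\subset H$, the objects $H$ and $H/L$ have no common nonzero subobject. Two monoform objects define the same *atom* $\overline H$ if they have a common nonzero subobject. The support $\operatorname{ASupp}M$ consists of the atoms of the monoform subquotients of $M$.

We use the following facts from [Kan15, Propositions 2.11, 3.2, 3.5 and 5.12].

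* The supports form a basis of a Kolmogorov topology on the set of atoms. The partial order is its specialization order. The supports of the nonzero subobjects of $H$ form a neighborhood basis of $\overline H$.
* The support of an extension is the union of the supports of its two ends.
* If $\mathcal X\subset\mathcal T$ is closed under subquotients and finite direct sums, then $\operatorname{ASpec}\mathcal X$ is an open subspace of $\operatorname{ASpec}\mathcal T$.

In the last statement, the two spaces are equal if every object of $\mathcal T$ has a finite filtration with factors in $\mathcal X$. We also have $\operatorname{ASpec}(\operatorname{Ind}\mathcal T)=\operatorname{ASpec}\mathcal T$ for noetherian $\mathcal T$. For a space $Y$, let $Y_\bot$ be obtained by adding a point whose only neighborhood is the whole space, with $Y$ as an open subspace.

**Theorem 8.1.** *For a topological space $X$, the following are equivalent.*

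1. *$X\cong\operatorname{ASpec}(\operatorname{Mod}R)$ for a prime right noetherian $k$-algebra $R$.*
2. *The same holds with $R$ a simple principal right ideal domain.*
3. *$X\cong(\operatorname{ASpec}\mathcal T)_\bot$ for a noetherian category $\mathcal T$.*

*Proof.* Let $R$ be prime right noetherian. For every nonzero torsionfree module $M$, the module $R$ embeds in a finite power of $M$ [GW, Chapter 7]. So the atom of a torsionfree monoform module has only one neighborhood. By the Kolmogorov property, there is exactly one such atom. All other atoms are represented by torsion modules. Hence
$$\operatorname{ASpec}(\operatorname{Mod}R)=(\operatorname{ASpec}(\operatorname{tors}R))_\bot.$$
This proves (1)$\Rightarrow$(3), and (2)$\Rightarrow$(1) is trivial.

Assume (3). Write the algebra $\Lambda$ of Lemma 6.1 as a quotient of a free algebra $S$. Let $\mathcal H$ consist of the left $S$-modules having a finite filtration with factors in $\mathcal T$. It is a noetherian category with the same atom spectrum as $\mathcal T$. As a Serre subcategory of a hereditary category, it satisfies $\operatorname{Ext}^2_{\mathcal H}=0$. Apply Theorem 5.1 to $\mathcal H$ with $\mathcal P=\mathcal H$. ∎

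The next lemma removes the countability assumption from Theorem 1.1.

**Lemma 8.2.** *Let $\mathcal T$ be a noetherian category and $U\subset\operatorname{ASpec}\mathcal T$ an open subset. There is a noetherian category $\mathcal T^+$, containing $\mathcal T$ as a full subcategory closed under subquotients, which has exactly one new atom $\alpha$. The smallest neighborhood of $\alpha$ is $U\cup\{\alpha\}$.*

*Proof.* Let $\mathcal B$ be the category of $k[t]$-objects in $\operatorname{Ind}\mathcal T$. Let $\mathcal N$ be the Serre subcategory of objects of $\mathcal T$ with a nilpotent action of $t$. It contains $\mathcal T$ as the objects with $t=0$, and it has the same atom spectrum. Choose $M_j\in\mathcal T$ with $U=\bigcup_j\operatorname{ASupp}M_j$, and put $P=\bigoplus_jM_j[t]$.

Let $\pi\colon\mathcal B\to\mathcal B/\mathcal N$ be the quotient functor. Let $\mathcal T^+$ consist of the triples $(X,V,u)$, where $X\in\mathcal B$, $V$ is a finite-dimensional vector space, and $u\colon\pi(V\otimes P)\to\pi X$ is an isomorphism. This category is abelian, with componentwise kernels and cokernels. The objects with $V=0$ form $\mathcal N$.

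Put $H=(P,k,\mathrm{id})$. Since $t$ is injective on $P$, no nonzero subobject of $P$ lies in $\mathcal N$. So the nonzero subobjects of $H$ are the objects $(L,k)$ with $P/L\in\mathcal N$. Hence $H$ is noetherian and monoform, and its atom $\alpha$ is new.

For any $(X,V,u)$, represent $u$ by a morphism from a subobject of $V\otimes P$ to a quotient of $X$. This gives a finite filtration of $(X,V,u)$ whose factors lie in $\mathcal N$ or are subquotients of $H$. Thus $\mathcal T^+$ is a noetherian category with no other new atom.

Let $P/L\in\mathcal N$. The $t$-adic factors of $P/L$ are quotients of finite direct sums of the $M_j$, so its support lies in $U$. Hence $\operatorname{ASupp}H\subset U\cup\{\alpha\}$. Moreover, $t^nP\subset L$ for some $n$. So the image of $L$ in $M_j[t]/t^{n+1}M_j[t]$ contains a copy of $M_j$. Therefore every nonzero subobject of $H$ has support $U\cup\{\alpha\}$. ∎

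We give a partially ordered set the topology whose open sets are the upward closed subsets.

**Theorem 8.3.** *Let $P$ be a partially ordered set.*

1. *$P$ is isomorphic to the atom spectrum of a prime right noetherian ring if and only if it has a least element and satisfies the ascending chain condition. The ring can be taken to be a simple principal right ideal domain over $k$.*
2. *$P$ is isomorphic to an open subset of the atom spectrum of a left and right noetherian ring if and only if it satisfies the ascending chain condition. The ring can be taken to be a simple domain over $k$.*

*In both cases, the isomorphism can be taken to be a homeomorphism.*

*Proof.* The ascending chain condition is necessary by [Kan15, Proposition 4.6]. The necessity of a least element in (1) follows from the first paragraph of the proof of Theorem 8.1, which does not use a base field.

Suppose that $P$ satisfies the ascending chain condition. Well-order it so that each element comes after all larger elements. Start with the zero category. At the step for $p$, apply Lemma 8.2 with $U=\{q\mid q>p\}$, and take unions at limit steps. The atom spectrum of such a union is the union of the earlier spectra, which are open subspaces. We obtain a noetherian category whose atom spectrum is homeomorphic to $P$. Theorem 7.1 now gives (2). For (1), apply this construction to $P$ without its least element, and use Theorem 8.1. ∎

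**Example 8.4.** Let $P=\{0,a,b,c_1,c_2,\dots\}$, ordered by $0<a<c_i$ and $0<b<c_i$ for all $i$. Realize the space $P$ by a simple principal right ideal domain $R$. The compact open sets generated by $a$ and by $b$ intersect in the infinite discrete set $C=\{c_1,c_2,\dots\}$. So $\operatorname{ASpec}(\operatorname{Mod}R)$, which is the injective spectrum with its Ziegler topology, is not spectral.

In the Zariski topology of [Gul], the compact open sets above form a basis of closed sets. Each of them either contains $C$ or meets it in a finite set. Thus $C$ is an irreducible closed subset with no generic point. The answer to [Gul, Question 2] is therefore negative for both topologies.
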